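\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{defn}{Definition}

\newcommand{\PC}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\mult}{mult}

\title{A short proof of the bound on curve tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ellenberg, Solymosi, and Zahl that
$n$ algebraic plane curves of degree at most $D$ have $O_D(n^{3/2})$ directed
points of tangency, counted with multiplicity. The proof uses linear algebra,
the rules of formal differentiation, and B\'ezout's theorem in the plane.

In characteristic $p$, the original theorem requires $n\leq c_Dp^2$. Our
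argument needs only $p>D^2$, and allows any number of curves. It also proves
the conjecture of the same authors on higher-order tangencies.
\end{abstract}

\section{Introduction}
We will reprove the main result of \cite{ESZ}, which limits how often the
members of a finite set of algebraic plane curves can touch one another. The
proof consists of two short lemmas and a deletion argument. We will not discuss
the separate theorem on orthogonal intersections in that paper.

\subsection{Tangent curves}
An \emph{irreducible curve} over a field $k$ is given by an irreducible
polynomial $f\in k[x,y]$, taken up to a scalar, and we use the same letter for
both. Subscripts $x,y,z$ denote formal partial derivatives. The curve $f$ is
\emph{smooth} at $q\in k^2$ if $f(q)=0$ and $(f_x(q),f_y(q))\neq(0,0)$. Its
tangent line there has direction $(f_y(q),-f_x(q))$.

\begin{defn}[Directed points of tangency, after \cite{ESZ}]
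For a set $\PC$ of irreducible curves and a point $q$ on a line $\ell$, write
$\mult(q,\ell;\PC)$ for the number of members of $\PC$ that are smooth at $q$
with tangent line $\ell$. The pairs $(q,\ell)$ for which this number is at
least two are the \emph{directed points of tangency}. They form the set
$\TT(\PC)$.
\end{defn}

\begin{thm}\label{mainThm}
Let $D\geq1$, and suppose that $\car(k)=0$ or $\car(k)>D^2$. Then every set
$\PC$ of $n$ irreducible curves in $k^2$ of degree at most $D$ satisfies
\begin{equation}\label{mainBound}
\sum_{(q,\ell)\in\TT(\PC)}\mult(q,\ell;\PC)\leq 5D^3n^{3/2}.
\end{equation}
\end{thm}

This contains Theorem 1 of \cite{ESZ}, with the constants $c_D=D^{-4}$ and
$C_D=5D^3$.

\begin{cor}[Ellenberg--Solymosi--Zahl]\label{ESZCor}
Over any field $k$, the bound \eqref{mainBound} holds for $n$ irreducible
curves of degree at most $D$, provided that $\car(k)=0$ or
$n\leq D^{-4}\car(k)^2$.
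\end{cor}

Indeed, the sum is empty if $n\leq1$, while $2\leq n\leq D^{-4}\car(k)^2$
forces $\car(k)>D^2$.

\subsection{Previous work}
In \cite{ESZ}, Ellenberg, Solymosi, and Zahl proved Corollary \ref{ESZCor},
with unspecified constants, by lifting the curves to $k^3$ and applying the
polynomial method of Dvir \cite{Dvir} and Guth and Katz \cite{GK}. That paper
also surveys the earlier bounds for circles, conics, and pseudocircles. Since
two curves can have contact of high order, the proof builds a lift for each
order of contact and selects one by pigeonholing. It then computes the Zariski
tangent spaces of the lifts, using Hensel's lemma and completed local rings. We
keep only the first of these lifts, and we use it only as a set of points.

In \cite{Zahl}, Zahl bounded tangencies of every order over $\mathbb C$. The
first-order case of his argument is the simplest earlier proof for general
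curves that we know of, although it does not cover positive characteristic. He
realizes the lifts as irreducible space curves of bounded degree and regards a
polynomial vanishing on them as a differential equation. He then applies the
holomorphic implicit function theorem, the Cauchy--Kowalevski theorem, and
B\'ezout's theorem in space. The use of a differential equation is his idea,
and over $\mathbb C$ the first conclusion of Lemma \ref{localLem} below is due
to him. We prove that conclusion by repeatedly differentiating a polynomial in
one variable. This removes the analytic theorems without putting power series
in their place, and it is valid in positive characteristic. Ideals preserved by
a derivation, which appear in this step, are a classical tool; see
\cite{Seidenberg}.

In \cite{Quilodran} and \cite{KSS}, Quilodr\'an and Kaplan, Sharir, and Shustin
proved the joints theorem by taking a polynomial of least degree and deleting
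lines one at a time. We follow this scheme, together with the $p$--th root
argument that extends it to all fields (see \cite{CI}). In \cite{HST}, Huang,
Stovall, and Tammen combined the scheme with commutators of vector fields to
count joints of real polynomial flows, which gives the tangency bound for real
parabolas $y=ax^2+bx+c$. The commutator in Lemma \ref{poorCurveLem} is the same
device.

\subsection{Proof sketch}
Record each directed point of tangency as a point $(x,y,z)$, where $z$ is the
slope, and let $R$ be a polynomial of low degree that vanishes at all of these
points. If every curve has many tangencies, then every curve solves the
equation $R(x,y,dy/dx)=0$. At a tangency, two different solutions have the same
initial data, and this forces $R_z$ to vanish. Differentiating the equation
along a solution shows that $R_x+zR_y$ vanishes too. Thus $\del_z$ and
$\del_x+z\del_y$ both preserve the space of such polynomials $R$. Their
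commutator is $\del_y$, and it follows that all three partial derivatives
preserve this space. An element of least degree now gives a contradiction. So
some curve has few tangencies, and we delete it and repeat.

\section{Algebraic preliminaries}\label{prelimSec}

\subsection{B\'ezout's theorem}
We use the following form of the theorem; see
\cite[Sections 3.3 and 5.3]{Fulton}.

\begin{thm}[B\'ezout]
Let $k$ be algebraically closed, and let $f,g\in k[x,y]$ be non-zero
polynomials with no common factor. Then the number of their common zeros and
the dimension of $k[x,y]/(f,g)$ over $k$ are both at most $(\deg f)(\deg g)$.
\end{thm}

In particular, if $f$ and $g$ are distinct irreducible curves of degree at most
$D$, then $1,x,\ldots,x^{D^2}$ are linearly dependent modulo $(f,g)$. That is,
\begin{equation}\label{eliminate}
(f,g)\ \text{contains a monic polynomial}\ r(x)\ \text{of degree at most}\ D^2.
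\end{equation}

\subsection{The field and the coordinates}
We may assume that $k$ is algebraically closed. To see this, discard the curves
with no smooth point in $k^2$, since they contribute nothing. Each remaining
curve stays irreducible over $\bar k$: its irreducible factors are conjugate
over $k$, so they all vanish at its smooth $k$--point, and smoothness allows
only one such factor. Enlarging the field does not decrease the sum in
\eqref{mainBound}.

By B\'ezout's theorem $\TT(\PC)$ is finite, so after a linear change of
coordinates none of its lines is vertical. A curve with $f_y\equiv0$ now takes
part in no tangency, and we discard it. From here through Section
\ref{proofSec}, all curves are irreducible of degree at most $D$ with
$f_y\not\equiv0$, and $k$ is algebraically closed of characteristic $0$ or
greater than $D^2$.

\section{Plane curve tangency and differential equations}
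The \emph{slope} of a curve $f$ is the rational function $u_f=-f_x/f_y$, and
the \emph{lift} of $f$ is the set
\[
\beta(f)=\{(q,u_f(q))\colon f(q)=0,\ f_y(q)\neq0\}\subset k^3.
\]
Recording a line by its slope identifies $\TT(\PC)$ with the set of points of
$k^3$ that lie on at least two lifts. The multiplicity of such a point is the
number of lifts through it.

\begin{defn}[Solution]
The curve $f$ \emph{solves} $R\in k[x,y,z]$ if, for some $d\geq0$, the
expression $f_y^d\,R(x,y,u_f)$ is a polynomial divisible by $f$.
\end{defn}

\begin{lem}\label{localLem}
If two distinct curves $f$ and $g$ solve $R$, then $R_z$ and $R_x+zR_y$ vanish
on $\beta(f)\cap\beta(g)$.
\end{lem}

\begin{proof}
Let $w\in\beta(f)\cap\beta(g)$ lie above $q\in k^2$. Let $\OO$ be the ring of
rational functions in $x,y$ that are defined at $q$, and let $I=f\OO+g\OO$.
Every element of $I$ vanishes at $q$. The slopes $u=u_f$ and $v=u_g$ belong to
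$\OO$ and agree at $q$. The derivation $\delta=\del_x+u\del_y$ of $\OO$
satisfies
\begin{equation}\label{deltaFG}
\delta f=0,\qquad \delta g=(u-v)g_y.
\end{equation}
Factoring $u-v$ out of each difference $u^j-v^j$, we obtain
\[
R(x,y,u)-R(x,y,v)=(u-v)h,\qquad h\in\OO,\quad h(q)=R_z(w).
\]
The left side lies in $I$, because $f$ and $g$ solve $R$.

Suppose that $R_z(w)\neq0$. Then $h$ is invertible in $\OO$, so $u-v\in I$. By
\eqref{deltaFG} and the product rule, $\delta I\subset I$. By
\eqref{eliminate}, $I$ contains a monic polynomial $r(x)$ of some degree
$e\leq D^2$. Hence $I$ contains $\delta^er=e!$, which is a non-zero constant by
our assumption on $\car(k)$. This is impossible, so $R_z(w)=0$.

Finally, write $R(x,y,u)=af$ with $a\in\OO$. Applying $\delta$ gives
\[
R_x(x,y,u)+uR_y(x,y,u)+(\delta u)R_z(x,y,u)=(\delta a)f.
\]
Evaluating at $q$ shows that $R_x+zR_y$ vanishes at $w$.
\end{proof}

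\section{Proof of Theorem \ref{mainThm}}\label{proofSec}

\begin{lem}\label{poorCurveLem}
Let $\PC$ be a non-empty finite set of curves, and let $d\geq0$ be an integer
with $|\TT(\PC)|<\binom{d+3}{3}$. Then the lift of some $f\in\PC$ contains at
most $D^2d$ points of $\TT(\PC)$.
\end{lem}

\begin{proof}
Suppose not; in particular $\TT(\PC)\neq\emptyset$. Let $V$ be the space of
polynomials in $k[x,y,z]$ of degree at most $d$ that vanish on $\TT(\PC)$.
There are more monomials than conditions, so $V\neq0$.

Let $R\in V$ and $f\in\PC$. Then $f_y^d\,R(x,y,u_f)$ is a polynomial of degree
at most $Dd$ that vanishes at more than $D^2d$ points of the curve $f$. By
B\'ezout's theorem it is divisible by $f$. Thus every curve in $\PC$ solves
every $R\in V$.

The operators $\del_z$ and $X=\del_x+z\del_y$ do not raise degrees, so by Lemma
\ref{localLem} they map $V$ to $V$. For $R\in V$, it follows that
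\[
R_z,\qquad R_y=\del_z(XR)-X(\del_zR),\qquad R_x=XR-zR_y
\]
all vanish on $\TT(\PC)$, and hence lie in $V$.

Now take a non-zero $R\in V$ of least degree. Its three partial derivatives
must be zero, and it is not constant because $\TT(\PC)\neq\emptyset$. Therefore
$\car(k)=p>0$ and every exponent in $R$ is a multiple of $p$. Since $k$ is
algebraically closed, $R=S^p$ for a polynomial $S$. But then $S$ is a non-zero
element of $V$ of smaller degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Put
\[
M=\sum_{w\in\TT(\PC)}\big(\mult(w;\PC)-1\big),\qquad
d=\lfloor(6M)^{1/3}\rfloor.
\]
Every $\PC'\subset\PC$ has $|\TT(\PC')|\leq M<(d+1)^3/6<\binom{d+3}{3}$. We can
therefore delete all the curves one at a time, always choosing the curve that
Lemma \ref{poorCurveLem} provides for the set that remains. Each deletion
lowers $\sum(\mult-1)$ by at most $D^2d$, and at the end this sum is zero.
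Hence
\[
M\leq nD^2d\leq nD^2(6M)^{1/3},
\]
which gives $M\leq\sqrt6\,D^3n^{3/2}$. The sum in \eqref{mainBound} equals
$M+|\TT(\PC)|\leq2M\leq5D^3n^{3/2}$.
\end{proof}

\section{Sharpness and generalizations}
Nothing in this section is needed for Theorem \ref{mainThm}.

\subsection{The exponent and the characteristic}
As noted in \cite{ESZ,Zahl}, the exponent $3/2$ is attained over finite fields.
For example, over a field with $N$ elements, the $2N^2$ curves $y=ax+b$ and
$y=x^2+ax+b$ have $N^3$ directed points of tangency.

Some hypothesis on the characteristic is necessary, as an example in
characteristic two in \cite{ESZ} shows. In fact the threshold $D^2$ in Theorem
\ref{mainThm} has the right order of magnitude. Let $k$ be algebraically closed
of characteristic $p$, and put
\[
a=\lceil\sqrt p\,\rceil,\qquad b=\lceil p/a\rceil,\qquad
A=x^ay,\qquad B=x^{ab-p}y^b.
\]
Both monomials have degree less than $2a$. Since $A^b/B=x^p$, the map $(A,B)$
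is a bijection of $(k^\times)^2$. Let $f_i=\lambda_iA+\mu_iB-1$ for
$i=1,\ldots,m$, with generic coefficients. Each pair $f_i,f_j$ has exactly one
common zero in $(k^\times)^2$, and these $\binom m2$ points are distinct. The
function $y\del_yf_i=\lambda_iA+b\mu_iB$ vanishes at no more than one zero of
$f_i$ in $(k^\times)^2$, and by genericity no other $f_j$ passes through that
zero. So $f_i$ and $f_j$ are smooth at their common zero. They are tangent
there, because $x\del_x-ay\del_y$ annihilates both $A$ and $B$. Passing to
irreducible factors gives at most $2am$ curves of degree less than
$2\lceil\sqrt p\,\rceil$ with at least $\binom m2$ directed points of tangency.
Here $m$ can be arbitrarily large.

\subsection{Tangencies of higher order}
Say that two curves have \emph{tangency of order $s$} at $q$ if both are smooth
at $q$ and their intersection multiplicity there is at least $s+1$. With this
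normalization, $s=1$ is ordinary tangency.

\begin{thm}\label{higherThm}
Let $k$ and $\PC$ be as in Theorem \ref{mainThm}, and let $s\geq1$. There are
$O_{D,s}(n^{(s+2)/(s+1)})$ pairs $(q,f)\in k^2\times\PC$ such that $f$ has
tangency of order $s$ at $q$ with another member of $\PC$.
\end{thm}

This bound was conjectured in \cite[Conjecture 1]{ESZ} for
$n\leq c_{D,s}\car(k)^{s+1}$. Zahl \cite{Zahl} proved it over $\mathbb C$ and
conjectured it for $n\leq\car(k)^{s+1}$. Theorem \ref{higherThm} covers both
ranges, since if $0<\car(k)\leq D^2$ they allow only $O_{D,s}(1)$ curves.

\begin{proof}
Make the reductions of Section \ref{prelimSec}. We may assume $s<D^2$, since
otherwise B\'ezout's theorem rules out such tangencies. Thus $s!\neq0$ in $k$.
For a curve $f$, put $\delta_f=\del_x+u_f\del_y$ and $u_j=\delta_f^{\,j}y$.
Lift the points of $f$ where $f_y\neq0$ by the map $(x,u_0,\ldots,u_s)$ to
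$k^{s+2}$, with coordinates $(x,z_0,\ldots,z_s)$. The number $u_j(q)/j!$ is the
$j$--th Taylor coefficient of $y$ as a function of $x$ along the curve.
Consequently two lifts meet above $q$ exactly when the curves have tangency of
order $s$ at $q$. Say that $f$ solves $R$ if $R(x,u_0,\ldots,u_s)$, multiplied
by some power of $f_y$, is a polynomial divisible by $f$. Put
$X=\del_x+\sum_{j=0}^{s-1}z_{j+1}\del_{z_j}$.

We first extend Lemma \ref{localLem}. Suppose that distinct curves $f$ and $g$
solve $R$, and that their lifts meet at $w$, above $q$. Write
$v_j=\delta_g^{\,j}y$, and let $I\subset\OO$ be generated by $f$, $g$, and the
differences $u_j-v_j$ with $j<s$. All of these vanish at $q$. Subtracting the
two equations gives $(u_s-v_s)h\in I$, where $h\in\OO$ and
$h(q)=\del_{z_s}R(w)$. If $h(q)\neq0$, then $u_j-v_j\in I$ for all $j\leq s$.
In that case $\delta_f-\delta_g=(u_1-v_1)\del_y$ maps $\OO$ into $I$, so modulo
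$I$ we have
\[
\delta_ff=0,\qquad \delta_fg\equiv\delta_gg=0,\qquad
\delta_f(u_j-v_j)\equiv u_{j+1}-v_{j+1}\equiv0\quad(j<s).
\]
Thus $\delta_fI\subset I$, and \eqref{eliminate} gives the same contradiction
as before. Hence $\del_{z_s}R(w)=0$. Applying $\delta_f$ to
$R(x,u_0,\ldots,u_s)\in f\OO$ then gives $(XR)(w)=0$.

Next we extend Lemma \ref{poorCurveLem}. By the quotient rule and induction,
$f_y^{2j}u_j$ is a polynomial of degree at most $2j(D-1)+1$. So if
$\deg R\leq d$, then $f_y^{2sd}R(x,u_0,\ldots,u_s)$ is a polynomial of degree
at most $2sDd$. Let $T$ be the set of points on at least two lifts, and suppose
that $|T|<\binom{d+s+2}{s+2}$. If every lift contained more than $2sD^2d$
points of $T$, then the non-zero space $V$ of polynomials of degree at most $d$
vanishing on $T$ would be preserved by $\del_{z_s}$ and $X$. Since
$\del_{z_{j+1}}X-X\del_{z_{j+1}}=\del_{z_j}$, it would be preserved by every
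$\del_{z_j}$, and therefore by $\del_x$. An element of least degree again gives
a contradiction.

Finally, let $M$ be the sum over $w\in T$ of one less than the number of lifts
through $w$. Deleting curves one at a time, with
$d=\lfloor((s+2)!\,M)^{1/(s+2)}\rfloor$, gives
\[
M\leq2sD^2n\big((s+2)!\,M\big)^{1/(s+2)}.
\]
Hence $M=O_{D,s}(n^{(s+2)/(s+1)})$, and the number of pairs $(q,f)$ is at most
$2M$.
\end{proof}

\end{document}
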